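\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}

\title{Cusped hyperbolic 4-manifolds of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exactly four commensurability classes of cusped arithmetic hyperbolic 4-manifolds contain a manifold of minimal volume, and that each of them contains an orientable one. Two such classes were known. We also build two incommensurable, orientable, non-arithmetic hyperbolic 4-manifolds of minimal volume.
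\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the commensurability classes of the smallest hyperbolic 4-manifolds; see \cite{M} for background. All our hyperbolic manifolds are complete and have finite volume. In dimension four
$$\Vol(M)=\frac{4\pi^2}{3}\chi(M),$$
and the minimal volume is attained precisely when $\chi(M)=1$.

The commensurability class of a cusped arithmetic 4-manifold is determined by its \emph{discriminant} $d$, a product of an odd number of distinct primes (Section \ref{sec:disc}). To our knowledge, the previous records among cusped manifolds are the following:
\begin{enumerate}
\item \label{it:1} $d=2$, the class of the ideal 24-cell: $\chi=1$, orientable (Ratcliffe and Tschantz \cite{RT});
\item \label{it:2} $d=3$, the class of the ideal rectified simplex: $\chi=1$, orientable (Riolo and Slavich \cite{RS});
\item \label{it:3} $d=5$: $\chi=2$, non-orientable (Martelli and Riolo \cite{MR}, see also \cite{RS});
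\item \label{it:4} $d=7$: $\chi=2$, orientable (Riolo \cite{R});
\item non-arithmetic: $\chi=3$ non-orientable, and $\chi=5$ orientable \cite{RS}.
\end{enumerate}
Thus Riolo's manifold \eqref{it:4} was the smallest orientable example outside the first two classes. The question whether a manifold of minimal volume can be non-arithmetic is raised in \cite{RS}. We prove:

\begin{thm*}
\leavevmode
\begin{itemize}
\item[(a)] For $d=5$ and $d=11$ there is an orientable, cusped, arithmetic hyperbolic $4$-manifold $M_d$ of discriminant $d$ with $\chi(M_d)=1$.
\item[(b)] Every cusped arithmetic hyperbolic $4$-manifold with $\chi=1$, orientable or not, has discriminant $2$, $3$, $5$ or $11$.
\item[(c)] There are two incommensurable, orientable, cusped, non-arithmetic hyperbolic $4$-manifolds $M'$ and $M''$ with $\chi(M')=\chi(M'')=1$.
\end{itemize}
\end{thm*}

Together with \eqref{it:1} and \eqref{it:2}, this determines all the cusped arithmetic classes in which the minimal volume is attained. In particular, Riolo's manifold is as small as possible in its own class. Moreover, the cyclic covers of $M''$ realise every positive integer as the Euler characteristic of an orientable non-arithmetic manifold. We do not classify the non-arithmetic classes with $\chi=1$, and we prove nothing about closed manifolds.

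The manifolds $M_5$, $M_{11}$ and $M'$ come from two Coxeter polytopes with ten facets. The first is a quotient of a polytope of Kerckhoff and Storm \cite{KS}. The second has a similar shape, and is non-arithmetic. We let their reflection groups, extended by a half-turn, act on the 24 flags of a tetrahedron. Describing a manifold by a permutation action is a standard method \cite{Ev,CM}. Our actions are based on the Gieseking manifold: the idea of gluing a Kerckhoff--Storm polytope in the pattern of its double cover, the figure-eight knot complement, comes from \cite{MR,RS}. Closing up a boundary by a free involution is also done in \cite{RS,R}. The manifold $M''$ is a twist, in the sense of Mila \cite{Mi}, of a manifold of the kind built in \cite{RT}.

For part (b), Prasad's volume formula leaves finitely many maximal arithmetic groups to consider, as in \cite{B,Em}. We rule out the unwanted ones by exhibiting finite subgroups whose order does not divide the required index. No step of the paper needs a computer.

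\subsection*{Structure of the paper}
Section \ref{sec:polytopes} describes the polytopes. Parts (a) and (c) are proved in Section \ref{sec:manifolds}, and part (b) in Section \ref{sec:obstruction}.

\section{The polytopes}\label{sec:polytopes}

After recalling the discriminant in Section \ref{sec:disc}, we define the polytopes $Q_5$ and $Q_{11}$ in Section \ref{sec:Q}, and study their arithmeticity in Section \ref{sec:arith}. Our reference for Coxeter polytopes is \cite{V}.

\subsection{The discriminant}\label{sec:disc}

Let $q$ be a rational quadratic form of signature $(4,1)$, and let $G=\SO(q)$. We identify $\Isom(\matH^4)$ with $\Or(q,\matR)/\{\pm1\}\cong G(\matR)$. Up to conjugacy, the non-cocompact arithmetic lattices are the subgroups of some $G(\matQ)$ that are commensurable with $G(\matZ)$, and their commensurability classes correspond to the similarity classes of $q$; see \cite{Mac}.

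Up to similarity, $q$ is the sum of a hyperbolic plane and a form $x^2+ky^2+lz^2$ with $k,l>0$. The class is then determined by the definite quaternion algebra $(-k,-l)_\matQ$. The \emph{discriminant} $d$ is the product of the primes where this algebra ramifies. There is an odd number of them, and they are the primes $p$ such that $q$ has Witt index one over $\matQ_p$. The ternary form is rationally similar to the translation lattice of any cusp.

The classes \eqref{it:1}, \eqref{it:2} and \eqref{it:4} have $(k,l)=(1,1)$, $(1,3)$ and $(1,7)$. In the first two cases this is seen from the vertex figures, a cube and a triangular prism with equal edges. In the last it is seen from the diagonal form in \cite[Proposition 1.1]{R}.

\subsection{Two Coxeter polytopes}\label{sec:Q}

We use the upper half-space model, with coordinates $(x,y,z)$ on the boundary $\matR^3$. For $d=5,11$ set
$$(a,z_0,r^2)=\Big(3,\ \frac1{2\sqrt5},\ \frac1{20}\Big)\ \text{ if } d=5,\qquad (a,z_0,r^2)=\Big(1,\ \frac5{2\sqrt{11}},\ \frac3{44}\Big)\ \text{ if } d=11 .$$
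Consider the half-turn
$$\rho(x,y,z)=\big(x,\ \sqrt a/2-y,\ \sqrt d/2-z\big),$$
and the six half-spaces of $\matH^4$ with ideal boundaries
$$c\colon x\ge0,\qquad m\colon x\le 1/2,\qquad t\colon y\le\sqrt a/2,\qquad n\colon z\ge0,$$
$$i\colon x^2+y^2+z^2\ge1,\qquad e\colon (x-1/2)^2+(y-\sqrt a/2)^2+(z-z_0)^2\ge r^2 .$$
The half-turn preserves $c$ and $m$. Let $t',n',i',e'$ be the images of the other four, and let $Q_d$ be the intersection of the ten half-spaces. The same letter will denote a half-space, its facet, and its reflection.

The mutual positions of the hyperplanes are immediate from the equations. Up to $\rho$ they are as follows, where $\infty$ means tangent at infinity, and the pairs that are not listed are orthogonal.
$$\begin{array}{c|c|c}
\text{pair} & d=5 & d=11\\ \hline
cm,\ tt',\ nn' & \infty & \infty\\
im & \pi/3 & \pi/3\\
it & \pi/6 & \pi/3\\
ii' & \pi/2 & \pi/3\\
en & \infty & \text{ultraparallel}\\
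ee' & \text{ultraparallel} & \infty\\
in',\ ec,\ et',\ en' & \text{ultraparallel} & \text{ultraparallel}
\end{array}$$
So $Q_d$ is a Coxeter polytope. We write $W_d$ for its reflection group, and set
$$\Gamma_d=W_d\rtimes\langle\rho\rangle .$$
A comparison of Gram matrices shows that $Q_5$ is the quotient by $\Sym_4$ of the Kerckhoff--Storm polytope of \cite[Section 2.2]{RS}, so it represents the class \eqref{it:3}.

The vertices are read from the table. Besides the point $\infty$, they are given up to $\rho$ by
\begin{equation}\label{eq:vertices}
\begin{gathered}
\{i,n,c,t\},\quad \{i,n,c,t'\},\quad \{i,n,m,t\},\quad \{i,n,m,t'\},\quad \{i,i',c,t\},\\
\{e,m,t,i'\},\quad \{e,t,i,i'\},\quad \{e,m,i,i'\},\quad \{e,m,t,i\},
\end{gathered}
\end{equation}
with two modifications. If $d=5$, the two sets containing $\{m,t,i\}$ are replaced by the ideal vertex $\{m,t,i,n,e\}$. If $d=11$, the set $\{e,m,i,i'\}$ is replaced by the ideal vertex $\{m,i,i',e,e'\}$. The other vertices in \eqref{eq:vertices} are finite.

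\begin{lemma}\label{lem:chi}
The polytope $Q_d$ has finite volume, and $\chi(\Gamma_d)=1/48$.
\end{lemma}

\begin{proof}
Each triple of facets that generates a finite group belongs to exactly two of the vertices just listed and their images under $\rho$. So every edge has two ends, and the volume is finite \cite[Proposition 4.2]{V}.

We have $\chi(W_d)=\sum(-1)^{|T|}/|\langle T\rangle|$, summed over the sets $T$ of facets that generate a finite group. Each of the disjoint facets $e,e',n,n'$ is orthogonal to all its neighbours. The terms containing it therefore add up to $-1/2$ times the Euler characteristic of a finite-volume Coxeter 3-polytope, which is zero.

We are left with the subsets of $\{c,m,t,t',i,i'\}$. Those avoiding $i'$ add up to the Euler characteristic of the polyhedron $n$, those avoiding $i$ to that of $n'$, and those avoiding both to that of a rectangle. All three vanish, so only the subsets containing both $i$ and $i'$ contribute:
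$$\chi(W_5)=\Big(1-\frac12\Big)\Big(\frac14-\frac2{24}\Big)-\frac1{24}=\frac1{24},\qquad \chi(W_{11})=\Big(1-\frac12\Big)\Big(\frac16-\frac2{24}\Big)=\frac1{24}.$$
Finally, $W_d$ has index two in $\Gamma_d$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Every element of finite order of $\Gamma_d$ is conjugate into one of the following groups: the reflection group of a finite vertex in \eqref{eq:vertices}; the group $\langle c,i,i',\rho\rangle$; the group $\langle m,i,i',\rho\rangle$ if $d=5$, or $\langle m,\rho\rangle$ if $d=11$.
\end{lemma}

\begin{proof}
Up to conjugacy the element fixes a point of $Q_d$. The stabiliser of that point is generated by the facets containing it, together with $\rho$ if $\rho$ fixes it. In the latter case these facets form a $\rho$-invariant set, and the table gives the stated possibilities.
\end{proof}

\subsection{Arithmeticity}\label{sec:arith}

On $\matR^3\oplus\matR^2$ consider the form $q(v,\alpha,\beta)=|v|^2-\alpha\beta$. Here and in Section \ref{sec:obstruction}, the bilinear form associated to $q$ is $b(u,u')=q(u+u')-q(u)-q(u')$. The vector $(v,\alpha,\beta)$ is normal to the hyperplane with ideal boundary $\{p\in\matR^3:\alpha|p|^2-2v\cdot p+\beta=0\}$. Let $L_0\subset\matR^3$ be the lattice generated by
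$$(1,0,0),\qquad(0,\sqrt a,0),\qquad(0,\sqrt a/2,\sqrt d/2).$$
The form $q$ is integral on $L_d=L_0\oplus\matZ^2$. Its quaternion algebra is $(-3,-5)_\matQ$ or $(-1,-11)_\matQ$, so the arithmetic group $\Or(L_d)$ has discriminant $d$.

\begin{prop}\label{prop:arith}
The group $\Gamma_5$ preserves $L_5$. The group $\Gamma_{11}$ is non-arithmetic and preserves $L_{11}\otimes\matQ$. All its generators other than $e,e'$ preserve $L_{11}$.
\end{prop}

\begin{proof}
The sign changes of $x,y,z$ preserve $L_0$, and hence $L_d$. So does the translation by $u\in L_0$, which acts as $(v,\alpha,\beta)\mapsto(v+\alpha u,\ \alpha,\ \beta+2v\cdot u+\alpha|u|^2)$. This takes care of $c,m,t,n$ and $\rho$. The reflection $i$ has normal vector $(0,1,-1)\in L_d$, with $q=1$, so it preserves $L_d$ too.

If $d=5$, the vector $u=\big((5,5\sqrt3,\sqrt5),10,10\big)\in L_5$ is normal to $e$. Since $q(u)=5$ and $b(u,L_5)\subset5\matZ$, the reflection $e$ preserves $L_5$.

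If $d=11$, the hyperplane $e$ is rational, being the common perpendicular of $m,t,i,i'$. Its distance $\ell$ from $c$ satisfies $4\cosh^2\ell=1/r^2=44/3$. By Vinberg's criterion, the cyclic products of twice the Gram matrix of a non-compact arithmetic Coxeter polytope are integers. So $Q_{11}$ is not arithmetic.
\end{proof}

The facet $e'$ of $Q_{11}$ is a tetrahedron, whose faces are cut by $m,i,i',t'$. To get an arithmetic manifold we will replace the reflection in $e'$ by the following map.

\begin{lemma}\label{lem:sigma}
There is an involution $\sigma\in\Or(L_{11})$ that exchanges the two sides of $e'$, and acts on the tetrahedron $e'$ as the reflection exchanging the faces $m$ and $i$.
\end{lemma}

\begin{proof}
The outward normals $v_m,v_i,v_{i'},v_{t'}$ with $q=1$ belong to $L_{11}$. The vectors $v_m+v_i+v_{i'}$ and $v_{t'}$ span a sublattice $U$ with Gram matrix $\left(\begin{smallmatrix}0&-1\\-1&2\end{smallmatrix}\right)$, so $L_{11}=U\oplus U^\perp$. The vectors $v_m$, $v_i$ and the normal of $e'$ are orthogonal to $U$.

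Let $\sigma$ be the composition of $\id_U\oplus-\id_{U^\perp}$ with the reflection in $v_m+v_i$. It preserves $L_{11}$ because $q(v_m+v_i)=1$. It exchanges $v_m$ and $v_i$, fixes $v_{i'}$ and $v_{t'}$, and negates the normal of $e'$.
\end{proof}

\section{The construction}\label{sec:manifolds}

We fix some notation in Section \ref{sec:flags}, and then build $M_5$, $M'$, $M_{11}$ and $M''$ in this order.

\subsection{The flags}\label{sec:flags}

A \emph{flag} is an ordering of the symbols $0,1,2,3$, and its \emph{sign} is its sign as a permutation. Let $F$ be the set of the 24 flags. For $k=1,2,3$, let $s_k\colon F\to F$ exchange the entries in positions $k$ and $k+1$. Let $\gamma\colon F\to F$ relabel all the entries of a flag by $g_p$, where $p$ is its first entry and
$$g_0=g_1^{-1}=(013),\qquad g_2=g_3^{-1}=(123).$$
These are the face pairings of the Gieseking manifold. The map $\gamma$ is an involution and commutes with $s_2$ and $s_3$. It changes the first entry of every flag, and preserves its sign.

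We name the flags by a letter and an index $j\in\matZ/6\matZ$:
$$\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
A_j&0123&3120&3210&1230&2013&0321\\
B_j&1023&1320&2310&2130&0213&3021\\
C_j&0132&3102&3201&1203&2031&0312\\
D_j&1032&1302&2301&2103&0231&3012
\end{array}$$
With these names,
$$s_1\colon A_j\leftrightarrow B_j,\ C_j\leftrightarrow D_j;\qquad s_3\colon A_j\leftrightarrow C_j,\ B_j\leftrightarrow D_j;\qquad \gamma\colon A_j\leftrightarrow B_{j+1},\ C_j\leftrightarrow D_{j+1}.$$
In particular $s_1\gamma$ has order 6. It follows that the groups
\begin{equation}\label{eq:free}
\langle s_1,s_2,s_3\rangle,\qquad\langle s_1,\gamma,s_3\rangle,\qquad\langle s_2,s_3,\gamma\rangle
\end{equation}
have orders $24$, $24$, $12$, and act freely on $F$.

Given an action of $\Gamma_d$ on $F$, we let $\Gamma_d$ act on $\Omega=F\times\{\pm1\}$ by using the orientation character on the second factor. Note that $\rho$ preserves the orientation.

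\begin{lemma}\label{lem:criterion}
Let $\Gamma_d$ act transitively on $F$, with some reflection acting trivially. Suppose that no non-trivial orientation-preserving element of the groups in Lemma \ref{lem:torsion} fixes a flag. Then $(\matH^4\times\Omega)/\Gamma_d$ is an orientable cusped hyperbolic $4$-manifold with $\chi=1$.
\end{lemma}

\begin{proof}
The action on $\Omega$ is transitive, so the quotient is $\matH^4/\Delta$, where $\Delta$ is the stabiliser of a point of $\Omega$. This group has index 48, preserves the orientation, and is torsion-free by hypothesis. Now apply Lemma \ref{lem:chi}.
\end{proof}

If a vertex group has the form $K\times\langle s\rangle$, where the reflection $s$ acts trivially on $F$, it is enough to check that $K$ acts freely on $F$.

\subsection{Discriminant 5}

Let the generators of $\Gamma_5$ act on $F$ by
$$i=s_1,\qquad m=s_2,\qquad i'=s_3,\qquad t=\gamma,\qquad n=e=\id,$$
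$$c\colon A_j\leftrightarrow D_{2-j},\quad B_j\leftrightarrow C_{2-j}.$$
Let $\rho$ reverse a flag and relabel it by $(02)$. The actions of $t',n',e'$ are defined by conjugating with $\rho$. Explicitly, $\rho$ sends the index $j$ to $5-j$, and permutes the letters by $(BC)$ if $j\in\{1,4\}$, and by $(AD)$ otherwise.

\begin{prop}
This is an action of $\Gamma_5$, and $M_5=(\matH^4\times\Omega)/\Gamma_5$ is an orientable arithmetic manifold of discriminant $5$ with $\chi(M_5)=1$.
\end{prop}

\begin{proof}
The involution $\rho$ commutes with $s_2$ and conjugates $s_1$ to $s_3$. It also commutes with $c$: the maps $j\mapsto 5-j$ and $j\mapsto2-j$ commute and preserve $\{1,4\}$, and the permutations of the letters commute. The Coxeter relations between $n$ or $e$ and another generator are commutations, so they hold trivially. Up to $\rho$, the others are
$$(im)^3=(it)^6=(ii')^2=(i't)^2=(mt)^2=(ci)^2=(ct)^2=1,$$
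and follow from the formulas of Section \ref{sec:flags}. So we have a transitive action.

We check the hypothesis of Lemma \ref{lem:criterion}. For the finite vertices lying on $n$ or $e$, after conjugating by $\rho$ if necessary, we need the groups
$$\langle i,m,i'\rangle,\quad\langle i,t,i'\rangle,\quad\langle m,i',t\rangle,\quad\langle i,t,c\rangle,\quad\langle i',t,c\rangle$$
to act freely. The first three map isomorphically onto the groups \eqref{eq:free}. The fourth acts freely because $c$ exchanges the two orbits of $\langle i,t\rangle$. In the fifth, the elements $i',c,ci'$ change the letter of every flag, and the four elements involving $t$ change the parity of its index.

At the vertex $\{i,i',c,t\}$, the orientation-preserving elements not yet considered are those of the form $ci'(it)^k$. They change every letter. The elements of $\langle c,i,i'\rangle\rho$ change the parity of every index. The orientation-preserving elements of $\langle m,i,i'\rangle\rho$ change the sign of every flag, as $\rho$ does.

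So Lemma \ref{lem:criterion} applies, and Proposition \ref{prop:arith} concludes the proof.
\end{proof}

\subsection{A non-arithmetic manifold}

Let the generators of $\Gamma_{11}$ act on $F$ by
$$i=s_1,\qquad i'=s_2,\qquad t'=s_3,\qquad m=\gamma s_1\gamma,\qquad n=s_3(s_1\gamma)^3,\qquad c=e=\id,$$
so that
$$m\colon A_j\leftrightarrow B_{j+2},\ C_j\leftrightarrow D_{j+2};\qquad n\colon A_j\leftrightarrow C_{j+3},\ B_j\leftrightarrow D_{j+3}.$$
Let $\rho$ exchange the first and third entries of a flag and relabel it by $h_p$, where $p$ is its last entry and
$$h_0=h_1^{-1}=(012),\qquad h_2=h_3^{-1}=(023).$$
The actions of $t,n',e'$ are defined by conjugating with $\rho$. One finds
\begin{align*}
\rho={}&(A_0C_0)(B_2D_2)\cdot(A_1D_4)(B_3C_2)\cdot(A_2C_4)(B_4D_0)\cdot(A_4D_1)(B_0C_5)\\
&\cdot(A_3B_5)(A_5B_1)(C_1D_3)(C_3D_5),\\
t={}&(A_0C_0)(C_3A_3)\cdot(D_3D_4)(B_0B_1)\cdot(B_3C_4)(D_0A_1)\\
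&\cdot(B_5D_5)(D_2B_2)\cdot(A_2D_1)(C_5B_4)\cdot(A_4A_5)(C_1C_2).
\end{align*}

\begin{prop}
This is an action of $\Gamma_{11}$, and $M'=(\matH^4\times\Omega)/\Gamma_{11}$ is an orientable non-arithmetic manifold with $\chi(M')=1$.
\end{prop}

\begin{proof}
The involution $\rho$ conjugates $s_1$ to $s_2$. It commutes with $m$, which exchanges its first eight transpositions in consecutive pairs and preserves each of the last four. Likewise $n$ exchanges the transpositions of $t$ in consecutive pairs, so $n$ commutes with $t$. It commutes with $i,m,t'$ because it is central in $\langle s_1,\gamma,s_3\rangle$.

The relations involving $c$ or $e$ hold trivially. Up to $\rho$, only those among $m,i,i',t'$ are left. We have $(im)^3=(s_1\gamma)^6=1$. The rest hold because $(i,i',t')$ and its $\gamma$-conjugate $(m,i',t')$ are standard generating triples of $\Sym_4$. So we have a transitive action.

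We check the hypothesis of Lemma \ref{lem:criterion}. The groups $\langle i,i',t'\rangle$ and $\langle m,i',t'\rangle$ act freely. So does $\langle i,n,m,t'\rangle$, which has order 24 and maps onto $\langle s_1,\gamma,s_3\rangle$. These three groups and their $\rho$-conjugates settle all the finite vertices, except $\{i,n,m,t\}$ and $\{i,n,c,t\}$.

We know that $\langle m,i,t\rangle$ acts freely. The generators $m,i,t$ change the sign of every flag, while $n$ preserves it. So $ng$ fixes no flag when $g\in\langle m,i,t\rangle$ has odd length, and this settles $\{i,n,m,t\}$. If $g\in\langle i,t\rangle\cong\Sym_3$ has even length, then $(ng)^3=n$ fixes no flag. Thus $\langle i,n,t\rangle$ acts freely, and this settles $\{i,n,c,t\}$.

The elements of $\langle c,i,i'\rangle\rho$ change the last entry of every flag, and $\rho$ is the only non-trivial orientation-preserving element of $\langle m,\rho\rangle$. We conclude by Lemma \ref{lem:criterion} and Proposition \ref{prop:arith}.
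\end{proof}

\subsection{Discriminant 11}

The manifold $M'$ is obtained from $Q_{11}\times\Omega$ by identifying $(p,\omega)$ with $(\rho p,\rho\omega)$, and with $(p,s\omega)$ whenever $p$ lies in the facet $s$. The copy $Q_{11}\times\{(f,o)\}$ is oriented according to the sign $o$.

Let $X$ be the space obtained by omitting the identifications along $e$ and $e'$. These two facets are disjoint and orthogonal to their neighbours, so $X$ is $M'$ cut along an embedded totally geodesic hypersurface. It is oriented, and it is connected since $c,i,i',t'$ act transitively on $\Omega$. Its boundary is $e'\times\Omega$, glued along the faces $m,i,i',t'$. Recalling Lemma \ref{lem:sigma}, we set
$$\iota\colon\partial X\to\partial X,\qquad\iota(p,f,o)=(\sigma p,\gamma f,o).$$

\begin{prop}
The space $M_{11}=X/\iota$ is an orientable arithmetic manifold of discriminant $11$ with $\chi(M_{11})=1$.
\end{prop}

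\begin{proof}
Conjugation by $\gamma$ exchanges the actions of $m$ and $i$, and fixes those of $i'$ and $t'$. So $\iota$ is a well-defined isometric involution. It reverses the orientation of $\partial X$, because $\sigma$ acts on $e'$ as a reflection.

If $\iota$ fixes the class of $(p,f,o)$, then $\sigma p=p$ and $\gamma f=gf$ for some $g$ in the group generated by the faces containing $p$. These faces form a $\sigma$-invariant set, so $g$ belongs to $\langle i',t'\rangle$ or to $\langle m,i,t'\rangle$. The first group preserves the first entry of a flag, and the second preserves the parity of its index. Since $\gamma$ changes both, $\iota$ has no fixed point.

Hence $M_{11}$ is an orientable hyperbolic manifold with the same volume as $M'$. It is complete, as is its double cover $X\cup_\iota X$ \cite[2.10.B]{GPS}. Its copies of $Q_{11}$ are glued by $\rho$, by $\sigma$, and by the reflections other than $e,e'$. All of these preserve $L_{11}$, so the holonomy group of $M_{11}$ is a lattice contained in $\Or(L_{11})$.
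\end{proof}

This proves part (a) of the theorem.

\subsection{One more non-arithmetic manifold}

The (adjoint) trace field is a commensurability invariant. It is $\matQ$ for every cusped arithmetic manifold, and also for $M'$ by Proposition \ref{prop:arith}. The next proposition thus completes the proof of part (c).

\begin{prop}
There is an orientable cusped hyperbolic $4$-manifold $M''$ with $\chi(M'')=1$ and trace field $\matQ(\sqrt2)$, whose fundamental group surjects onto $\matZ$.
\end{prop}

\begin{proof}
Let $\varepsilon_0,\dots,\varepsilon_4$ be the standard basis of $\matR^{1,4}$. Let $P$ be the right-angled polytope with outward unit normals $v_{0j}=-\varepsilon_j$ and $v_{jk}=\varepsilon_0+\varepsilon_h+\varepsilon_l$, where $\{j,k,h,l\}=\{1,2,3,4\}$. It has finite volume, its reflection group lies in $\Or(1,4;\matZ)$, and its orbifold Euler characteristic is $1/16$ \cite{RT}. The facets are labelled by the edges of the complete graph on $\{0,\dots,4\}$, and two of them meet exactly when the edges do.

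Let $u_1,\dots,u_4$ be a basis of $(\matZ/2\matZ)^4$, and map the reflection group onto $(\matZ/2\matZ)^4$ by colouring the facets as follows:
$$02,13\mapsto u_1,\qquad 03,12\mapsto u_2,\qquad 04,23\mapsto u_3,\qquad 01,24\mapsto u_4,$$
$$14\mapsto u_1+u_2+u_3,\qquad 34\mapsto u_1+u_3+u_4.$$
The four colours at each node of the graph are independent. The three colours of each triangle are distinct and have odd weight, so they are independent too. The kernel is therefore torsion-free, and it preserves the orientation because all colours have odd weight. It defines an orientable manifold $M_0$ with $\chi=1$.

The neighbours of the facet $01$ have colours spanning $\langle u_1,u_2,u_3\rangle$, which does not contain $u_4$. So the copies of this facet form a connected two-sided hypersurface $Y\subset M_0$. It is non-separating, since $u_4$ is also the colour of $24$.

The vectors
$$w_1=v_{03}-v_{02},\qquad w_2=v_{02},\qquad w_3=v_{12}-v_{02},\qquad w_4=v_{04}$$
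have squared norms $2,1,2,1$. In the hyperplane $01$ they define the Coxeter tetrahedron $T$ with linear diagram $[4,4,4]$. Call $r_1,\dots,r_4$ its reflections. The facet $01$ is the union of the four images of $T$ under $\langle r_1,r_3\rangle$, and the reflections in its faces $02,03,12,13,04,14$ are
$$r_2,\quad r_1r_2r_1,\quad r_3r_2r_3,\quad r_1r_3r_2r_3r_1,\quad r_4,\quad r_3r_4r_3 .$$
Let $E$ be the group of order 32 generated by involutions $\bar r_1,\dots,\bar r_4$ and a central involution $\zeta$, where $[\bar r_j,\bar r_k]$ is $\zeta$ if $|j-k|=1$ and is trivial otherwise. The epimorphism $\theta\colon r_j\mapsto\bar r_j$ sends the six reflections above to
$$\bar r_2,\quad\zeta\bar r_2,\quad\zeta\bar r_2,\quad\bar r_2,\quad\bar r_4,\quad\zeta\bar r_4 .$$
This is our colouring, with $(u_1,u_2,u_3)=(\bar r_2,\zeta\bar r_2,\bar r_4)$. So $\pi_1(Y)\subset\ker\theta$, and equality holds since both have index 32.

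Let $\varphi$ be the isometry that fixes $v_{01}$, exchanges $w_1$ with $\sqrt2\,w_4$, and exchanges $w_3$ with $\sqrt2\,w_2$. It is a half-turn of $T$ and conjugates $r_j$ to $r_{5-j}$. The relations of $E$ are invariant under this substitution, so $\varphi$ normalises $\ker\theta$ and induces an orientation-preserving isometry of $Y$.

Cut $M_0$ along $Y$, reglue by this isometry, and call $M''$ the result. It is orientable, has the volume of $M_0$, and contains a non-separating two-sided hypersurface. By \cite[Theorem 3.1]{Mi}, the trace field of a gluing is the field of definition of the gluing isometry. Here that isometry is the product of $\varphi$ and an integral matrix, so the field is $\matQ(\sqrt2)$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We now prove part (b). Let $q$ have discriminant $d$, let $G=\SO(q)$, and let $\Delta<G(\matQ)$ be a torsion-free arithmetic lattice with $\chi(\Delta)=1$.

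\subsection{Covolumes}

We recall the Bruhat--Tits building of $G(\matQ_p)$ from \cite{T}. If $p\mid d$, it is a tree whose vertices have valence alternately $p^2+1$ and $p+1$. If $p\nmid d$, its chambers are triangles with two hyperspecial vertices and one non-special vertex. A compact subgroup fixes a point, so it stabilises a cell of one of the five kinds below. The group $G(\matQ_p)$ is transitive on the cells of each kind. The fourth column gives the reductive quotient of the associated parahoric subgroup of $\mathrm{Spin}(q)$.
$$\begin{array}{c|c|l|c|c}
&\text{type}&\text{cell}&\text{quotient}&\mu_p\\ \hline
p\nmid d&0&\text{hyperspecial vertex}&\mathrm{Sp}_4(\matF_p)&1\\
&1&\text{non-special vertex}&\mathrm{SL}_2(\matF_p)^2&(p^2+1)/2\\
&2&\text{edge with hyperspecial ends}&\mathrm{GL}_2(\matF_p)&(p+1)(p^2+1)/2\\ \hline
p\mid d&1&\text{vertex of valence }p^2+1&\mathrm{SL}_2(\matF_{p^2})&(p^2-1)/2\\
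&2&\text{vertex of valence }p+1&\mathrm{U}_2(\matF_p)&(p-1)(p^2+1)/2
\end{array}$$

Consider the families $\xi=(\xi_p)$ of such cells where $\xi_p$ is the vertex fixed by $G(\matZ_p)$ for almost all $p$. Let $\Gamma_\xi<G(\matQ)$ be the stabiliser of $\xi$. Since $\Delta$ is arithmetic, we can fix a family $\xi$ with $\Delta<\Gamma_\xi$.

\begin{lemma}\label{lem:N}
The number $N=2880/\prod_p\mu_p$ is an integer, and is divisible by the order of every finite subgroup of $\Gamma_\xi$.
\end{lemma}

\begin{proof}
Let $S$ be the set of primes of non-zero type. Let $\Lambda<\Gamma_\xi$ be the image of the principal arithmetic subgroup of $\mathrm{Spin}(q)$ defined by $\xi$. Prasad's formula \cite{P} gives
$$\chi(\Lambda)=|\zeta(-1)\zeta(-3)|\prod_{p\in S}\lambda_p=\frac1{1440}\prod_{p\in S}\lambda_p,\qquad\lambda_p=p^{(\dim H_p-10)/2}\,\frac{|\mathrm{Sp}_4(\matF_p)|}{|H_p(\matF_p)|}=2\mu_p,$$
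where $H_p$ is the reductive quotient and $\zeta$ is Riemann's function; compare \cite[Section 3 and Table 1]{B}.

The group $\Lambda$ is the kernel of the spinor norm $\Gamma_\xi\to\matQ^*/(\matQ^*)^2$, whose values have even valuation at every $p\notin S$. So $[\Gamma_\xi:\Lambda]$ divides $2^{|S|+1}$, and $N$ is an integer multiple of
$$[\Gamma_\xi:\Lambda]/\chi(\Lambda)=1/\chi(\Gamma_\xi)=[\Gamma_\xi:\Delta].$$
A finite subgroup acts freely on $\Gamma_\xi/\Delta$, so its order divides this index.
\end{proof}

Call a prime $p$ \emph{exceptional} if the formula for $\mu_p$ contains the factor $p^2+1$. This includes all primes of type 2.

\begin{lemma}\label{lem:exceptional}
There is at most one exceptional prime, and it is $2$ or $3$. If it exists, then $5$ divides $2\mu_p$ for that prime and for no other.
\end{lemma}

\begin{proof}
The number $2\mu_2$ and the numbers $\mu_p$ with $p$ odd are integers, and their product divides $5760=2^7\cdot3^2\cdot5$. If $p$ is odd and exceptional, then $(p^2+1)/2$ is a divisor of $5760$ prime to $6$, so $p=3$. For $p=2,3$ we have $5\mid p^2+1$, and only one factor 5 is available.
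\end{proof}

\subsection{Finite subgroups}

We define a family $\eta$ with no cell of type 2. If $\xi$ has none, then $\eta=\xi$. Otherwise we replace the unique $\xi_p$ of type 2 by one of its ends if $p\nmid d$, and by an adjacent vertex if $p\mid d$. Let $\nu$ be the product of the primes where $\eta$ has type 1.

Below, Gram matrices and determinants refer to $b$, and a lattice is \emph{even} if $q$ is integral on it. Its discriminant is always meant in the sense of Section \ref{sec:disc}. A \emph{root} is a vector with $q=1$. The reflection in a root preserves any even lattice containing that root.

\begin{lemma}\label{lem:L}
Up to isometry there is a unique even lattice $L$ of signature $(4,1)$, determinant $-2\nu$ and discriminant $d$. It can be chosen so that $\Gamma_\eta=\SO(L)\cong\Or(L)/\{\pm1\}$. It contains two roots with product $-1$.
\end{lemma}

\begin{proof}
Rescale $q$ so that its determinant is $-2\nu$ modulo squares. The isometry class of $q$ then depends only on $d$ and $\nu$. With this scaling, the maximal even $\matZ_p$-lattices have determinant $2\nu$ up to a unit, and their stabilisers are those of the vertices of type 0 if $p\nmid\nu$, and of type 1 if $p\mid\nu$ \cite{GHY}. So $\Gamma_\eta=\SO(L)$ for an even lattice $L$ of determinant $-2\nu$.

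Any lattice as in the statement lies in the same quadratic space. It is maximal, since an even lattice of odd rank has even determinant and $\nu$ is square-free. Maximal lattices form one genus \cite[91:2]{O}. This genus has one class by \cite[Corollary 1.13.3]{N}, because $L$ is indefinite and its rank exceeds by at least two the number of generators of $L^*/L$.

For each $p$, the lattice $L\otimes\matZ_p$ contains the orthogonal sum of a hyperbolic plane and an even unimodular binary lattice. The former has an isotropic basis $u,u'$ with $b(u,u')=1$, and the latter contains a root $v$ by Hensel's lemma. Then $u+u'$ and $v-u$ are roots with product $-1$. Such a pair also exists over $\matR$, hence in some lattice of the genus \cite[102:5]{O}, and therefore in $L$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $\xi_p$ has type $2$. A finite subgroup $K<\Gamma_\eta$ is conjugate into $\Gamma_\xi$ in each of the following cases:
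\begin{itemize}
\item $p\mid d$, and $|K|$ is a power of a prime that does not divide $p^2+1$;
\item $p\nmid d$, and $K$ is generated by the reflections in two roots of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the cells of type 2 that are adjacent to $\eta_p$ if $p\mid d$, or contain $\eta_p$ if $p\nmid d$. By strong approximation for $\mathrm{Spin}(q)$, the group $\Gamma_\eta$ permutes them transitively. So it suffices to show that $K$ stabilises one of them.

If $p\mid d$ there are $p^2+1$ such cells, and the claim follows by counting. If $p\nmid d$ they correspond to the isotropic lines of $L/pL$. The subspace orthogonal to the two roots has dimension at least three, so it contains an isotropic line, and $K$ preserves that line.
\end{proof}

As $3$ never divides $p^2+1$, the last two lemmas show that $\Gamma_\xi$ always contains an element of order three. By Lemma \ref{lem:N},
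\begin{equation}\label{eq:three}
3\mid N .
\end{equation}

\subsection{The remaining classes}

\begin{prop}
The discriminant $d$ is $2$, $3$, $5$ or $11$.
\end{prop}

\begin{proof}
Suppose not. Since $d$ has an odd number of prime factors, one of them is some $p\ge5$. By Lemma \ref{lem:exceptional} it has $\mu_p=(p^2-1)/2$, a multiple of 3. By \eqref{eq:three}, the product of all the $\mu$'s contains at most one factor 3. So $p$ is unique, and $p^2-1$ divides $3840=2^8\cdot3\cdot5$. This gives
$$p\in\{5,7,11,31\},\qquad d\in\{p,6p\},\qquad\mu_2\notin\{3/2,\ 15/2\}.$$
If $d=6p$, then $2$ has type 2, so Lemma \ref{lem:exceptional} gives $\mu_3=4$ and $p\in\{5,7\}$. If $d=31$, the same lemma shows that no prime is exceptional. Seven cases are left:
$$\begin{array}{c|c|c|c|c}
d&\text{exceptional prime}&\nu&N&|K|\\ \hline
7&\text{none}&7&120&16\\
7&2,\text{ of type }1&14&48&96\\
7&3,\text{ of type }1&21&24&48\\
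7&3,\text{ of type }2&7&6&4\\
31&\text{none}&31&6&16\\
30&2,\text{ of type }2&30&24&16\\
42&2,\text{ of type }2&42&12&32
\end{array}$$
In each case we find a subgroup $K<\Gamma_\xi$ of the indicated order, contradicting Lemma \ref{lem:N}. By Lemma \ref{lem:L} we may use any model of $L$. Write $U$ for the hyperbolic plane and $[k]$ for the rank-one lattice with Gram matrix $(k)$. Each group below fixes a negative vector, so it embeds in $\Or(L)/\{\pm1\}$.

\emph{The cases $\nu=7,31$.} Take
$$L=U\oplus[2]\oplus\begin{pmatrix}2&1\\1&(\nu+1)/2\end{pmatrix}.$$
Its algebra is $(-1,-\nu)_\matQ$, so $d=\nu$. The reflection in a root of $U$, the sign change of $[2]$, and the four isometries of the last summand generate a group of order 16. This settles the first and fifth rows. For the fourth, apply Lemma \ref{lem:transfer} to the orthogonal roots of $U$ and $[2]$.

\emph{The cases $\nu=14,42$.} Take the even sublattice of the lattice with Gram matrix $\diag(-1,1,1,1,\nu/2)$. Its algebra is $(-1,-\nu/2)_\matQ$, so $d=7$ and $d=42$, respectively. The signed permutations of the three middle coordinates and the sign change of the last one form a group of order 96. This settles the second row. For the last row, apply Lemma \ref{lem:transfer} to a Sylow 2-subgroup.

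\emph{The case $\nu=30$.} Take $L=U\oplus\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\oplus[20]$. Its algebra is $(-3,-10)_\matQ$, so $d=30$. The three summands give a group of order $2\cdot12\cdot2$, and we apply Lemma \ref{lem:transfer} to a Sylow 2-subgroup.

\emph{The case $\nu=21$.} Take $L=[-2]\oplus J$, where
$$J=\begin{pmatrix}2&-1&0&0\\-1&2&-1&0\\0&-1&2&-1\\0&0&-1&6\end{pmatrix}$$
has determinant 21. The first four basis vectors of $L$ span a sublattice of determinant $-8$, which is a square modulo 3 and is not a square modulo 7. So the Witt index is two at 3 and one at 7. It is two at the primes not dividing $\nu$, hence $d=7$. The reflections in the first three basis vectors of $J$, together with $-\id_J$, generate $\Sym_4\times\matZ/2\matZ$, of order 48. This settles the third row, and the theorem is proved.
\end{proof}

\end{document}
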